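# A short proof of the limit theorems for the maximum likelihood estimator of a Wishart process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfonsi, Kebaier and Rey found the limit laws of the maximum likelihood estimator of the drift of a Wishart process in the ergodic, critical and explosive regimes. We derive all eight of their limit theorems from an exact identity that eliminates the degree parameter, a stopping lemma, and a deterministic time change. The proof needs no change of measure and no transform of the integrated process. We also give a short, separate proof of their formula for that transform.

## 1. Introduction

Let $W$ be a $d\times d$ Brownian matrix, $x\succeq0$, and $\alpha\ge d-1$ with $\alpha>0$. The Wishart process $\mathrm{WIS}(x,\alpha,b)$ solves

$$dX=(\alpha I+bX+Xb^\top)\,dt+dM,\qquad dM=\sqrt X\,dW+dW^\top\sqrt X,\qquad X_0=x,\quad M_0=0.$$

We observe $X$ on $[0,T]$ and let $T\to\infty$.

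**Previous results.** For $d=1$, the limit laws of the maximum likelihood estimator are due to Overbeck [O] and to Ben Alaya and Kebaier [BK]. Barczy and Pap [BP] extended them to the Heston model. For general $d$ they are the main result of Alfonsi, Kebaier and Rey [AKR, Theorems 2.1–2.4 and 3.1–3.4]. I know of no other proof for $d\ge2$.

Besides the ergodic theorem and the martingale central limit theorem, the proof in [AKR] uses:

- the joint Laplace transform of $(X_T,\int_0^TX)$, on a domain larger than that of Gnoatto and Grasselli [GG], and an asymptotic expansion of it;
- a Girsanov theorem for changing $\alpha$;
- uniform exponential integrability estimates in three separate cases;
- different operator calculations for symmetric and nonsymmetric $b$.

**What is new.** Sections 3 and 4 prove the eight theorems without these four ingredients. Lemma 2 replaces the operator calculations. Stopping a complex exponential replaces the integrability estimates. The Markov property gives the asymptotic independence in the critical case.

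The proof also gives slightly more. It covers every stable $b$, whereas [AKR] assumes $b+b^\top\prec0$, and it covers nonsymmetric $b$ at $\alpha=d+1$. It shows that the estimator of $\alpha$ is exactly the same whether or not $b$ is assumed symmetric.

Section 5 matches our statement with those of [AKR]. It also shows that their explosive theorem needs a nondegeneracy condition at $\alpha=d-1$. Section 6 proves their Laplace transform formula.

**Borrowed ideas.** The log-determinant identity and the logarithmic time change are used in [AKR]. So is the idea of reading a hitting-time law off an exponential martingale. Lemma 3 is a standard localisation device. The explosive case follows the usual route to mixed normal martingale limits, as in [BP] for a scalar volatility.

## 2. Statement

Write $h\cdot k=\operatorname{Tr}(h^\top k)$. Let $\mathcal S$ be the space of symmetric matrices, and put $\mathcal L_y(s)=ys+sy$ for $s\in\mathcal S$. We use the augmented filtration $(\mathcal F_t)$ of $X$.

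### Standard facts

Apart from textbook probability, the proof uses the following basic properties of Wishart processes.

**(F1)** [Bru; CFMT] The equation has a unique weak solution, which is a Feller process. In particular its law depends continuously on $x$ [Ka, Theorem 19.25]. If $\alpha\ge d+1$ and $x\succ0$, then $X$ stays positive definite. If $\alpha$ is an integer and $\operatorname{rank}x\le\alpha$, then $X=YY^\top$ in law, where $dY=bY\,dt+dB$ and $B$ is a $d\times\alpha$ Brownian matrix.

**(F2)** [Bru; AA, §1.2] Put $q_t=\int_0^te^{sb}e^{sb^\top}ds$. Then $X_t$ has the noncentral Wishart law

$$\mathbb E e^{-u\cdot X_t}=\det(I+2q_tu)^{-\alpha/2}\exp\big(-\operatorname{Tr}[u(I+2q_tu)^{-1}e^{tb}xe^{tb^\top}]\big),$$

for $u\in\mathcal S$ with $I+2q_t^{1/2}uq_t^{1/2}\succ0$. If $\alpha>d-1$ and $t>0$, this law is carried by positive definite matrices.

### The estimators

For $y\succ0$ and any matrix $h$, let $S_h(y)=\mathcal L_y^{-1}(hy+yh^\top)$. In an eigenbasis of $y$,

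$$S_h(y)_{ij}=\frac{\lambda_jh_{ij}+\lambda_ih_{ji}}{\lambda_i+\lambda_j}.$$

For singular $y$, put $S_h(y)=\lim_{\varepsilon\downarrow0}S_h(y+\varepsilon I)$. Thus $S_h(y)$ is bounded in $y$, has trace $\operatorname{Tr}h$, and equals $h$ when $h$ is symmetric. The defining equation gives

$$\operatorname{Tr}[S_k(y)\,y\,S_h(y)]=\tfrac12S_k(y)\cdot(hy+yh^\top)=k\cdot(S_h(y)y).\tag{1}$$

The map $y\mapsto S_h(y)y$ is continuous on $\{y\succeq0\}$. Indeed, if $y_n\to y$, any limit point of $S_h(y_n)$ differs from $S_h(y)$ by some $D\in\ker\mathcal L_y$. Then $\operatorname{Tr}(DyD)=0$, so $Dy=0$.

The parameter $b$ ranges over $\mathcal V$, which is either $\mathcal S$ or the space of all $d\times d$ matrices. Let $\Pi$ be the orthogonal projection onto $\mathcal V$. The estimator $(\hat b_T,\hat\alpha_T)\in\mathcal V\times\mathbb R$ is defined by the likelihood equations of [AKR, §1], which can be written as

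$$\begin{aligned}
\int_0^TS_k(X)\cdot\big(dX-(\hat\alpha_TI+\hat b_TX+X\hat b_T^\top)dt\big)&=0\qquad(k\in\mathcal V),\\
\int_0^TX^{-1}\cdot\big(dX-(\hat\alpha_TI+\hat b_TX+X\hat b_T^\top)dt\big)&=0.
\end{aligned}\tag{2}$$

As in [AKR], statements about this joint estimator assume

$$x\succ0,\qquad \nu:=\alpha-d-1\ge0.$$

When $\alpha$ is known, the estimator $\tilde b_T$ solves the first line of (2) with $\alpha$ in place of $\hat\alpha_T$. It does not need these two assumptions. The proof will show that the equations have a unique solution with probability tending to one.

### The limits

Put $R_t=\int_0^tX_s\,ds$. Call $b$ *stable* if all its eigenvalues have negative real part. In that case let $\pi$ be the Wishart law with Laplace transform $\det(I+2q_\infty u)^{-\alpha/2}$, and set

$$\kappa=-\operatorname{Tr}b,\qquad \bar R=\int y\,\pi(dy)=\alpha q_\infty,\qquad Ah=\Pi\int S_h(y)y\,\pi(dy)\quad(h\in\mathcal V).$$

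Let $Z$ be standard normal. Let $\tau_a$ be the hitting time of $a>0$ by a Brownian motion, so that $\mathbb Ee^{-\lambda^2\tau_a/2}=e^{-\lambda a}$ for $\lambda\ge0$. Both are independent of the other variables in the limits below.

**Theorem 1.**

**(a) Stable $b$.** The operator $A$ is positive definite. Let $G\sim N(0,A^{-1})$ on $\mathcal V$ and $\sigma^2=2\alpha\nu/((d+1)\kappa)$. Then $\sqrt T(\tilde b_T-b)\Rightarrow G$, and

$$\begin{aligned}
\sqrt T\,(\hat b_T-b,\ \hat\alpha_T-\alpha)&\Rightarrow(G-\tfrac12\sigma Z\bar R^{-1},\ \sigma Z)&&\text{if }\nu>0,\\
\big(\sqrt T(\hat b_T-b),\ T(\hat\alpha_T-\alpha)\big)&\Rightarrow(G,\ 2\kappa/\tau_\kappa)&&\text{if }\nu=0.
\end{aligned}$$

**(b) $b=0$ and $\mathcal V=\mathcal S$.** Let $X^0\sim\mathrm{WIS}(0,\alpha,0)$, $R_1^0=\int_0^1X^0$, and $\Delta=\mathcal L_{R_1^0}^{-1}(X_1^0-\alpha I)$. Then $T\tilde b_T\Rightarrow\Delta$, and

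$$\begin{aligned}
\big(T\hat b_T,\ \sqrt{\log T}\,(\hat\alpha_T-\alpha)\big)&\Rightarrow\big(\Delta,\ 2\sqrt{\nu/d}\,Z\big)&&\text{if }\nu>0,\\
\big(T\hat b_T,\ (\log T)(\hat\alpha_T-\alpha)\big)&\Rightarrow\big(\Delta,\ 4/(d\tau_1)\big)&&\text{if }\nu=0.
\end{aligned}$$

**(c) $b=\beta I$ with $\beta>0$, and $\mathcal V=\mathcal S$.** Almost surely $e^{-2\beta T}R_T\to\Xi$, where $\Xi$ has the law of $\mathrm{WIS}(x/(2\beta),\alpha,0)$ at time $1/(4\beta^2)$. Let $\Gamma$ be an independent matrix of independent standard normals. If $\alpha>d-1$, then $\Xi\succ0$ almost surely and

$$e^{\beta T}(\tilde b_T-b)\Rightarrow\mathcal L_\Xi^{-1}\big(\sqrt\Xi\,\Gamma+\Gamma^\top\sqrt\Xi\big).$$

If $\alpha=d-1$, the limit is defined only on $\{\Xi\succ0\}$. The convergence holds conditionally on this event whenever it has positive probability.

## 3. Two lemmas

Define a $\mathcal V$-valued local martingale $U$ and operators $A_t$ on $\mathcal V$ by

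$$h\cdot U_t=\tfrac12\int_0^tS_h(X)\cdot dM,\qquad A_th=\Pi\int_0^tS_h(X)X\,ds.$$

For $\mathcal V=\mathcal S$ these are just $U=M/2$ and $A_t=\mathcal L_{R_t}/2$. For the joint estimator we also need

$$N_t=\tfrac12\int_0^tX^{-1}\cdot dM,\qquad J_t=\int_0^t\operatorname{Tr}X^{-1}ds.$$

For symmetric integrands $F$ and $H$, the bracket of $\frac12\int F\cdot dM$ with $\frac12\int H\cdot dM$ is $\int\operatorname{Tr}(FXH)\,dt$. Hence, by (1),

$$\langle h\cdot U,k\cdot U\rangle_t=k\cdot A_th,\qquad\langle h\cdot U,N\rangle_t=t\operatorname{Tr}h,\qquad\langle N\rangle_t=J_t.\tag{3}$$

In particular $A_t$ is self-adjoint. Itô's formula gives

$$\log\det X_t=\log\det x+\nu J_t+2t\operatorname{Tr}b+2N_t.\tag{4}$$

**Lemma 2 (elimination).** Whenever the inverses below exist, the estimators are unique and

$$\tilde b_T-b=A_T^{-1}U_T,\qquad
\hat\alpha_T-\alpha=2\,\frac{N_T-TR_T^{-1}\cdot U_T}{J_T-T^2\operatorname{Tr}R_T^{-1}},\qquad
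\hat b_T=\tilde b_T-\frac T2(\hat\alpha_T-\alpha)R_T^{-1}.\tag{5}$$

*Proof.* Put $h=\hat b_T-b$ and $a=\hat\alpha_T-\alpha$. Substituting the equation for $X$ into (2) gives

$$A_Th+\tfrac12aTI=U_T,\qquad aJ_T+2T\operatorname{Tr}h=2N_T.$$

The first equation with $a=0$ gives $\tilde b_T$. For symmetric $k$ we have $A_Tk=\Pi(kR_T)$, so

$$A_T(R_T^{-1})=I.$$

Therefore $h=A_T^{-1}U_T-\frac12aTR_T^{-1}$. By self-adjointness, $\operatorname{Tr}h=I\cdot h=R_T^{-1}\cdot U_T-\frac12aT\operatorname{Tr}R_T^{-1}$. Insert this into the second equation. ∎

Since $R_T^{-1}\cdot U_T=\frac12R_T^{-1}\cdot M_T$, the estimator $\hat\alpha_T$ does not depend on $\mathcal V$.

In the next lemma all objects, including $s$, may depend on $T$. The constant $C>1$ does not.

**Lemma 3 (stopping).**

(i) Let $E$ be a continuous complex local martingale on $[s,T]$ with $|E_s|\le1$ and $\mathbb P(\sup|E|\ge C)\to0$. If $\eta$ is uniformly bounded and $E_T-\eta=o_P(1)$, then $\mathbb E\eta-\mathbb EE_s\to0$.

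(ii) Let $L$ be a continuous real local martingale on $[s,T]$ with $L_s=0$. Let $v\ge0$ and $\chi$ be $\mathcal F_s$-measurable, with $|\chi|\le1$. If $\langle L\rangle_T-v=o_P(1)$, then

$$\mathbb E[\chi e^{iL_T}]-\mathbb E[\chi e^{-v/2}]\to0.$$

*Proof.* (i) Stop $E$ when $|E|$ reaches $C$. This gives a bounded martingale. Its terminal value has mean $\mathbb EE_s$ and differs from $\eta$ by a bounded $o_P(1)$.

(ii) Apply (i) to $E_t=\chi\exp(iL_t+\frac12\langle L\rangle_t-\frac12v)$ and $\eta=\chi e^{iL_T}$. ∎

With $\chi=1$ and constant $v$, part (ii) is the martingale central limit theorem. With $v=0$, it says that $\langle L\rangle_T=o_P(1)$ implies $L_T=o_P(1)$.

## 4. Proof of Theorem 1

### 4.1. Stable drift

**Time averages.** Let $P_t$ be the semigroup of $X$. By (F2), $\sup_t\mathbb E|X_t|^2<\infty$, and $P_tf\to\pi(f)$ uniformly on compact sets for bounded continuous $f$. If $\pi(f)=0$, tightness therefore gives

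$$\sup_s\big|\mathbb E[f(X_s)f(X_{s+t})]\big|\le\|f\|_\infty\sup_s\mathbb E|P_tf(X_s)|\longrightarrow0\qquad(t\to\infty).$$

So $T^{-1}\int_0^Tf(X)\,dt\to\pi(f)$ in $L^2$ for every bounded continuous $f$. By truncation and the moment bound, the convergence holds in $L^1$ for continuous $f$ of linear growth. Thus

$$R_T/T\to\bar R,\qquad A_T/T\to A\qquad\text{in }L^1.\tag{6}$$

**Known $\alpha$.** By (1), $A\succeq0$, and $h\cdot Ah=0$ implies $hy+yh^\top=0$ for $\pi$-almost every $y$. The support of $\pi$ spans $\mathcal S$, because $\operatorname{Var}_\pi(u\cdot y)=2\alpha\operatorname{Tr}[(uq_\infty)^2]>0$ for nonzero $u\in\mathcal S$. So $hy+yh^\top=0$ for all $y\in\mathcal S$. Taking $y=I$ shows that $h$ is antisymmetric. Then $h$ commutes with all of $\mathcal S$, so it is scalar, and hence zero. Thus $A\succ0$.

Lemma 3(ii) and (6) give $U_T/\sqrt T\Rightarrow N(0,A)$. By (5), $\sqrt T(\tilde b_T-b)\Rightarrow G$.

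**Joint estimation.** Now $\pi$ is carried by positive definite matrices, so $\log\det X_T=O_P(1)$. Identity (4) becomes

$$\nu J_T+2N_T=2\kappa T+O_P(1).\tag{7}$$

*Case $\nu>0$.* The martingale $N$ is a Brownian motion run at the clock $J$. So $|N_T|\le\varepsilon J_T+O_P(1)$ for each $\varepsilon>0$. Then (7) and Lemma 3(ii) give

$$J_T/T\to2\kappa/\nu\ \text{ in probability},\qquad N_T/\sqrt T\Rightarrow N(0,2\kappa/\nu).\tag{8}$$

From $bq_\infty+q_\infty b^\top=-I$ we get $\operatorname{Tr}\bar R^{-1}=2\kappa/\alpha$. Put $K=N-\bar R^{-1}\cdot U$. Since $A(\bar R^{-1})=I$, (3) gives, in probability,

$$\frac{\langle K,h\cdot U\rangle_T}T\to0,\qquad
\frac{\langle K\rangle_T}T\to\frac{2\kappa}\nu-\frac{2\kappa}\alpha=\frac4{\sigma^2}.$$

By Lemma 3(ii), applied to linear combinations, $K_T/\sqrt T$ and $U_T/\sqrt T$ converge jointly to independent Gaussian limits. The denominator in (5), divided by $T$, also tends to $4/\sigma^2$. Hence

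$$\sqrt T(\hat\alpha_T-\alpha)=\tfrac12\sigma^2K_T/\sqrt T+o_P(1)\Rightarrow\sigma Z,$$

and the last formula in (5) gives the joint limit.

*Case $\nu=0$.* By (7), $N_T/T\to\kappa$ in probability. For $t\le T$,

$$\log\det X_t\le\operatorname{Tr}X_t\le\operatorname{Tr}x+\alpha dT+2|b|\operatorname{Tr}R_T+\sup_{[0,T]}|\operatorname{Tr}M|.$$

The last term is $O_P(\sqrt T)$ by Doob's inequality. So, by (4) and (6), $\sup_{t\le T}N_t/T$ is below a fixed constant with probability tending to one.

Fix $\lambda\ge0$ and $h\in\mathcal V$. By (3), the stochastic exponential of $\lambda N/T+ih\cdot U/\sqrt T$ is

$$E_t=\exp\Big(\frac{ih\cdot U_t}{\sqrt T}-\frac{\lambda^2J_t}{2T^2}\Big)\,
\exp\Big(\frac{\lambda N_t}T+\frac{h\cdot A_th}{2T}-\frac{i\lambda t\operatorname{Tr}h}{T^{3/2}}\Big).$$

The first factor has modulus at most one. With probability tending to one, the second is bounded on $[0,T]$ by a fixed constant. At $t=T$ it tends in probability to $e^{\lambda\kappa+h\cdot Ah/2}$. Lemma 3(i) gives

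$$\mathbb E\exp\Big(\frac{ih\cdot U_T}{\sqrt T}-\frac{\lambda^2J_T}{2T^2}\Big)\longrightarrow e^{-h\cdot Ah/2}\,e^{-\lambda\kappa}.$$

By the continuity theorem,

$$\big(U_T/\sqrt T,\ N_T/T,\ J_T/T^2\big)\Rightarrow(AG,\ \kappa,\ \tau_\kappa),\tag{9}$$

with $G$ and $\tau_\kappa$ independent. In (5), $TR_T^{-1}\cdot U_T=O_P(\sqrt T)$ and $T^2\operatorname{Tr}R_T^{-1}=O_P(T)$, so both are negligible. Thus $T(\hat\alpha_T-\alpha)=2TN_T/J_T+o_P(1)$ and $\hat b_T-\tilde b_T=O_P(1/T)$. This proves (a).

### 4.2. Zero drift

Let $X\sim\mathrm{WIS}(x,\alpha,0)$. A deterministic time change in the equation shows that, for $c>0$ and $\beta\ne0$,

$$(X_{ct}/c)_t\sim\mathrm{WIS}(x/c,\alpha,0),\qquad
\big(e^{2\beta t}X_{(1-e^{-2\beta t})/(2\beta)}\big)_t\sim\mathrm{WIS}(x,\alpha,\beta I).\tag{10}$$

Put $s=T/\log T$. We show that $(X_T,R_T)$ is asymptotically independent of $\mathcal F_s$, while $(N_T,J_T)$ is asymptotically determined by $\mathcal F_s$.

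**After time $s$.** By the Markov property and scaling, the conditional law of

$$\big(X_T/(T-s),\ (R_T-R_s)/(T-s)^2\big)$$

given $\mathcal F_s$ is the law of $(X_1,R_1)$ started from $X_s/(T-s)$. Since $\mathbb EX_t=x+\alpha tI$, both $X_s/T$ and $R_s/T^2$ are $o_P(1)$. By (F1), the conditional law converges in probability to the fixed law of $(X^0_1,R^0_1)$. Hence

$$(X_T/T,\ R_T/T^2)\Rightarrow(X_1^0,R_1^0),\tag{11}$$

jointly with, and independently of, any $\mathcal F_s$-measurable variables that converge in law.

We have $R_1^0\succ0$ almost surely. For $\alpha>d-1$ this follows from $X_1^0\succ0$. For $\alpha=d-1$ we have $X^0=BB^\top$, and the path of the first column of $B$ spans $\mathbb R^d$. Since $M_T=X_T-x-\alpha TI$, (5) and (11) give $T\tilde b_T\Rightarrow\Delta$.

**Before time $s$.** By (10), $e^{-t}X_{e^t-1}$ is a Wishart process with stable drift $-I/2$, for which $\kappa=d/2$. By change of variables, its functionals $N$ and $J$ at time $t$ equal $N_{e^t-1}$ and $J_{e^t-1}$.

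Put $r=\sqrt{\log T}$ if $\nu>0$, and $r=\log T$ if $\nu=0$. Since $\log s\sim\log T$, (8) and (9) give, both for $t=s$ and for $t=T$,

$$\Big(\frac{N_t}r,\frac{J_t}{r^2}\Big)\Rightarrow
\begin{cases}(\sqrt{d/\nu}\,Z,\ d/\nu)&\text{if }\nu>0,\\ (d/2,\ \tau_{d/2})&\text{if }\nu=0.\end{cases}\tag{12}$$

The nonnegative variable $e^{-J_s/r^2}-e^{-J_T/r^2}$ therefore has mean tending to zero. By tightness, $(J_T-J_s)/r^2=o_P(1)$. Lemma 3(ii) then gives $(N_T-N_s)/r=o_P(1)$. So (11) and (12) at $t=T$ hold jointly, with independent limits.

By (11), the terms $TR_T^{-1}\cdot U_T$ and $T^2R_T^{-1}$ in (5) are $O_P(1)$. Thus

$$r(\hat\alpha_T-\alpha)=2rN_T/J_T+o_P(1),\qquad T(\hat b_T-\tilde b_T)=o_P(1).$$

Since $\tau_{d/2}$ has the law of $d^2\tau_1/4$, this proves (b).

### 4.3. Explosive drift

By (10), $e^{-2\beta t}X_t$ converges almost surely, and its limit has the law of $\mathrm{WIS}(x,\alpha,0)$ at time $1/(2\beta)$. Call the limit $2\beta\,\Xi$. Integration gives $e^{-2\beta T}R_T\to\Xi$, and scaling gives the stated law of $\Xi$. If $\alpha>d-1$, then $\Xi\succ0$ by (F2).

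Fix $h\in\mathcal S$ and an $\mathcal F_\infty$-measurable $\xi$ with $|\xi|\le1$. Apply Lemma 3(ii) with

$$s=T/2,\qquad L_t=e^{-\beta T}h\cdot(M_t-M_s),\qquad v=4e^{-2\beta s}\operatorname{Tr}(hR_sh),\qquad\chi=\mathbb E[\xi\mid\mathcal F_s].$$

Both $v$ and $\langle L\rangle_T$ tend to $4\operatorname{Tr}(h\Xi h)$, and $\chi\to\xi$. Also $e^{-\beta T}M_s=o_P(1)$, because its bracket tends to zero. Therefore

$$\mathbb E\big[\xi\exp(ie^{-\beta T}h\cdot M_T)\big]\longrightarrow\mathbb E\big[\xi e^{-2\operatorname{Tr}(h\Xi h)}\big].$$

Take $\xi=\mathbf 1_{\{\Xi\succ0\}}e^{ik\cdot\Xi}$ with $k\in\mathcal S$. Conditionally on $\Xi\succ0$, we obtain

$$(e^{-2\beta T}R_T,\ e^{-\beta T}M_T)\Rightarrow\big(\Xi,\ \sqrt\Xi\,\Gamma+\Gamma^\top\sqrt\Xi\big).$$

Since $\tilde b_T-b=\mathcal L_{R_T}^{-1}M_T$, part (c) follows. This completes the proof of Theorem 1. ∎

## 5. Comparison with the statements of [AKR]

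Part (b) is Theorems 3.1–3.3 of [AKR]. Part (c) is their Theorem 3.4, with a missing transpose restored. Part (a) contains their Theorems 2.1–2.4. The factor $T$ printed in their Theorem 2.3 should be $\sqrt T$, as in its proof.

**The Gaussian limits.** These are described in [AKR] by Laplace transforms. By (1), for $m\in\mathcal V$,

$$\tfrac12m\cdot Am=\tfrac14\int\operatorname{Tr}\big[S_m(y)(my+ym^\top)\big]\pi(dy).\tag{13}$$

With $m=A^{-1}c$, this is $\log\mathbb Ee^{c\cdot G}$. For $\mathcal V=\mathcal S$ it equals $c\cdot\mathcal L_{\bar R}^{-1}c$. These are the expressions in their Theorems 2.2 and 2.4.

For $\nu>0$ they use $\bar Q=1/\int\operatorname{Tr}y^{-1}\pi(dy)$. The inverse Wishart mean is $q_\infty^{-1}/\nu$, so $\bar Q=\nu/(2\kappa)$. Put

$$\delta=1-\bar Q\operatorname{Tr}\bar R^{-1}=\frac{d+1}\alpha,\qquad\rho=c\cdot\bar R^{-1},\qquad\hat Ah=Ah-\bar Q(\operatorname{Tr}h)I.$$

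Then $\sigma^2=4\bar Q/\delta$. Also $m:=\hat A^{-1}c=A^{-1}c+(\bar Q\rho/\delta)\bar R^{-1}$, and $\operatorname{Tr}m=\rho/\delta$. The logarithm of the Laplace transform of our joint limit at $(c,\lambda)$ is

$$\tfrac12c\cdot A^{-1}c+\tfrac12\sigma^2(\lambda-\rho/2)^2=\frac{2\bar Q}\delta(\lambda^2-\lambda\rho)+\tfrac12c\cdot m.$$

For $\mathcal V=\mathcal S$, the operator $2\hat A$ is their $\mathcal L_{\bar R,\bar Q}$, and this is their Theorem 2.1. For general matrices, $\hat A$ is their $\hat{\mathcal L}_\infty$. The identity $c\cdot m=m\cdot Am-\bar Q\rho^2/\delta^2$ and (13) then give their Theorem 2.3.

**Degenerate endpoints.** The hypothesis $\alpha\ge d-1$ in [AKR] formally allows $d=1$, $\alpha=0$. The stated limits are then undefined: $\bar R=0$, $R_1^0=0$, and $\Xi=0$ with positive probability. This is why we assume $\alpha>0$.

Their Theorem 3.4 is also stated at $\alpha=d-1$ without the condition $\Xi\succ0$. That condition cannot be dropped. Let $\alpha=d-1\ge1$ and let $x$ be singular. By (F1), $X_T$ is singular and $R_T\succ0$.

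Take a unit vector $z\in\ker X_T$ and put $h=\tilde b_T-\beta I$. Testing $\mathcal L_{R_T}\tilde b_T=X_T-x-\alpha TI$ against $z$ gives

$$\alpha T\le-2\beta|R_T^{1/2}z|^2+2|R_T^{1/2}z|\,|R_T^{1/2}hz|\le\frac{\|R_T\|\,\|h\|^2}{2\beta}.$$

Since $e^{-2\beta T}R_T$ converges, $e^{\beta T}\|\tilde b_T-b\|\to\infty$ almost surely. A related degeneracy is known for autoregressions with a repeated explosive root [PM].

## 6. The joint Laplace transform

The following result was not used above. It contains [AKR, Proposition 5.1], which extends formulas in [Bru] and [GG]. See [KM] for general results on exponential moments of affine processes.

The proof in [AKR] uses a positivity theorem for matrix Riccati equations and a localised change of measure. We use two classical devices instead: completing a square, and Novikov's criterion on short intervals.

**Theorem 4.** Let $\alpha\ge d-1$ and $b,v,w\in\mathcal S$. Let $V$ solve

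$$V''=(v+b^2)V,\qquad V(0)=I,\qquad V'(0)=w-b.$$

If $V$ is invertible on $[0,T]$, then

$$\mathbb Ee^{-\frac12(w\cdot X_T+v\cdot R_T)}=\frac{e^{-\alpha T\operatorname{Tr}b/2}}{\det V(T)^{\alpha/2}}\exp\Big(-\tfrac12\operatorname{Tr}\big[(V'(T)V(T)^{-1}+b)x\big]\Big).$$

The hypothesis holds for every $T$ if some $m\in\mathcal S$ satisfies $v/2-mb-bm-2m^2\succeq0$ and $w/2+m\succeq0$.

*Proof.* The matrix $\psi=V'V^{-1}+b$ solves $\psi'=v+b\psi+\psi b-\psi^2$ with $\psi(0)=w$. It is symmetric by uniqueness, and $\int_0^T\operatorname{Tr}\psi=\log\det V(T)+T\operatorname{Tr}b$. Put

$$F_t=\exp\Big(-\tfrac12\Big[\psi(T-t)\cdot X_t+v\cdot R_t+\alpha\int_0^{T-t}\operatorname{Tr}\psi\Big]\Big).$$

The claim is that $\mathbb EF_T=F_0$. By Itô's formula, $F/F_0$ is the stochastic exponential of $-\frac12\int\psi(T-t)\cdot dM_t$. The bracket of this integral has density at most $C\operatorname{Tr}X_t$ for a constant $C$. For small $\varepsilon$ and $t\le T-\varepsilon$, Jensen's inequality and (F2) give

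$$\mathbb E\exp\Big(C\int_t^{t+\varepsilon}\operatorname{Tr}X_s\,ds\Big)\le\sup_{s\le T}\mathbb Ee^{C\varepsilon\operatorname{Tr}X_s}<\infty.$$

So Novikov's condition holds on each interval of a finite partition of $[0,T]$. This makes $F$ a martingale [KS, Corollary 3.5.14].

For the last assertion put $c=b+2m$. The conditions on $m$ say that $v+b^2\succeq c^2$ and $w-b\succeq-c$. Suppose $V(t)z=0$, and let $f=Vz$. Integration by parts gives

$$\begin{aligned}
0&=z^\top(w-b)z+\int_0^t\big(|f'|^2+f^\top(v+b^2)f\big)\\
&\ge-z^\top cz+\int_0^t\big(|f'|^2+|cf|^2\big)=\int_0^t|f'+cf|^2.
\end{aligned}$$

Thus $f'=-cf$. Since $f(t)=0$, we get $z=f(0)=0$. ∎
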